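\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}

\begin{document}
\title{The unit equation on the modular curves $Y_1(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the equation $u+w=1$ in modular units on $Y_1(p)$ over $\Q$ for every prime $p\ge5$. It has exactly $(p^2-1)(p^2-25)/192$ non-constant solutions, and all of them are cross-ratios of $x$-coordinates of torsion points. We also show that the Weierstrass relation is the only three-term relation between theta quotients, in any number of variables.
\end{abstract}

\maketitle \setcounter{section}{-1}

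\section{Introduction}

Let $\tau$ be a point of the upper half plane, and put $\e(z)=e^{2\pi iz}$ and $q=\e(\tau)$. We write $\eta=q^{1/24}\prod_{n\ge1}(1-q^n)$ for the Dedekind eta function and
$$\theta(z)=2i\,q^{1/8}\sin(\pi z)\prod_{n\ge1}(1-q^n)(1-\e(z)q^n)(1-\e(-z)q^n)$$
for the odd Jacobi theta function. The product $\theta(z+z')\theta(z-z')$ is abbreviated to $\theta(z\pm z')$.

For $N\ge4$ let $Y_1(N)$ be the curve over $\Q$ that classifies elliptic curves $E$ with a point $P$ of order $N$, where $\tau$ corresponds to $(\C/(\Z+\Z\tau),1/N)$. By a {\it modular unit} we always mean an invertible regular function on $Y_1(N)$ that is defined over $\Q$. A non-constant modular unit $u$ is {\it exceptional} if $1-u$ is also a modular unit. In other words, the exceptional units are the non-constant morphisms $Y_1(N)\to\mathbb P^1\setminus\{0,1,\infty\}$ over $\Q$. The substitutions $u\mapsto1-u$ and $u\mapsto1/u$ divide them into sets of six, whose members we call {\it companions} of each other.

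The classical supply of exceptional units comes from the Weierstrass relation
\begin{equation}\label{eq:W}
\theta(z_1\pm z_2)\theta(z_3\pm z_4)-\theta(z_1\pm z_3)\theta(z_2\pm z_4)
+\theta(z_1\pm z_4)\theta(z_2\pm z_3)=0
\end{equation}
(see \cite{Ko} for proofs and history). Put
$$\kappa(\tau;z_1,z_2,z_3,z_4)=-\frac{\theta(z_1\pm z_2)\theta(z_3\pm z_4)}{\theta(z_1\pm z_4)\theta(z_2\pm z_3)}
=\frac{(\wp(z_1)-\wp(z_2))(\wp(z_3)-\wp(z_4))}{(\wp(z_1)-\wp(z_4))(\wp(z_3)-\wp(z_2))}.$$
If $a_1,\dots,a_4$ are integers with $a_i\not\equiv\pm a_j\pmod N$ for $i\ne j$, we call $\kappa(\tau;a_1/N,\dots,a_4/N)$ a {\it cross-ratio of level $N$}. It is the cross-ratio of the $x$-coordinates of the points $a_iP$, one of which may be the origin, and it is an exceptional unit.

Kubert and Lang \cite{K-L} applied such units to integral points on modular curves, and Brunault \cite{Br} used them to construct elements of $K_4$ of these curves. The two coordinates on $X_1(N)$ in the gonality computations of Derickx and van Hoeij \cite[Section 2.1]{D-H} are exceptional units as well. For a fixed $N$ there are only finitely many exceptional units, since their degree is bounded by the genus and the number of cusps \cite{Ma}. But this bound and the rank of the unit group both grow with $N$. As far as we know, it has not been decided whether in general there are others besides the cross-ratios.

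In this paper we answer this question for all prime levels. We need the following description of the unit group. It is due to Streng, who states it for $\Gamma^1(N)$; our version is obtained by substituting $-1/\tau$ for $\tau$.

\begin{Prop}\cite{St}\label{prop:streng}
Every modular unit on $Y_1(N)$ has the form
$$c\prod_{1\le a\le N/2}\left(\frac{\theta(a/N)}{\eta}\right)^{m_a},$$
where the $m_a$ are integers and $c$ is a rational number times a root of unity.
\end{Prop}

We prove three theorems.

\begin{Thm}\label{thm:prime}
Let $p\ge5$ be a prime. Then every exceptional unit on $Y_1(p)$ is a cross-ratio of level $p$. The number of exceptional units is
$$\frac{(p^2-1)(p^2-25)}{192}.$$
\end{Thm}

\begin{Thm}\label{thm:level}
Let $N\ge5$ be prime to $6$, and let $u$ be an exceptional unit on $Y_1(N)$ whose value at the cusp $\tau=i\infty$ is different from $0$, $1$ and $\infty$. Then $u(\tau)=u_0(d\tau)$ for a divisor $d$ of $N$ and a cross-ratio $u_0$ of level $N/d$.
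\end{Thm}

For prime $N$ the condition at the cusp is automatic (Lemma \ref{lem:cusp}). We do not know whether this is so for all $N$ prime to $6$.

The same question can be asked with variables in place of torsion points. A {\it theta quotient} in $r$ variables is a finite product
$$c\,\eta^{n}\prod_l\theta(l(z))^{m(l)},$$
where $c\in\C^*$, the exponents are integers, and the $l$ are non-zero linear forms on $\C^r$. For integral linear forms these are the functions studied by Gritsenko, Skoruppa and Zagier \cite{G-S-Z}.

\begin{Thm}\label{thm:theta}
Let $\Theta_1,\Theta_2,\Theta_3$ be theta quotients in $r$ variables with $\Theta_1+\Theta_2+\Theta_3=0$, and assume that they are not constant multiples of each other. Then there are linear forms $l_1,\dots,l_4$, with $l_i\ne\pm l_j$ for $i\ne j$, such that up to a common factor $\Theta_1,\Theta_2,\Theta_3$ are the three terms of \eqref{eq:W} with $z_i=l_i(z)$.
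\end{Thm}

No bound on the number of factors is assumed, and negative exponents are allowed.

\begin{Exm}
The curve $X_1(7)$ is rational and has three rational cusps. The six functions of degree $1$ that send these cusps to $0,1,\infty$ are exceptional units, and by Theorem \ref{thm:prime} there are no others.
\end{Exm}

\begin{Exm}
The curve $X_1(11)$ has the equation $y^2+y=x^3-x^2$, and its five rational points are cusps. The divisors of $x$, $1-x$, $y$ and $1+y$ are supported on these points. So $x$ and $-y$ are exceptional units. Translating them by the rational points and taking companions, we get $60$ exceptional units. By Theorem \ref{thm:prime} this list is complete.
\end{Exm}

\begin{Exm}
Some restriction on the level is necessary in Theorem \ref{thm:prime}. The curve $Y_1(4)$ is isomorphic over $\Q$ to $\mathbb P^1\setminus\{0,1,\infty\}$, but there is no cross-ratio of level $4$.
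\end{Exm}

The proofs run as follows. In Section \ref{sec:formal} we encode a solution of $u+w=1$ by a sequence of power sums, and we study the first place at which two such sequences differ.

In Section \ref{sec:weier} we show that the four parameters in \eqref{eq:W} are exactly enough to match the first three terms of any such sequence.

Section \ref{sec:theta} contains the proof of Theorem \ref{thm:theta}. Here the substitutions $z\mapsto mz$ force all further terms to match.

In Section \ref{sec:units} the Galois action on the $q$-expansions takes over the role of these substitutions, which gives Theorem \ref{thm:level}. One degenerate case needs a separate calculation.

Finally, in Section \ref{sec:prime} we specialize to prime level and count the solutions.

\section{Formal solutions}\label{sec:formal}

For a sequence $x=(x_k)_{k\ge1}$ of complex numbers we define the power series
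$$\Pi(x)=\exp\Big(-\sum_{k\ge1}x_k\Lambda_k\Big)=1-x_1q+\cdots,\qquad\Lambda_k=\frac{q^k}{k(1-q^k)}.$$
If $x_k=\sum_\alpha m_\alpha\alpha^k$ is a finite sum with integers $m_\alpha$, then $\Pi(x)=\prod_{n\ge1}\prod_\alpha(1-\alpha q^n)^{m_\alpha}$.

We shall work with sequences $v=(v_k)_{k\ge1}$ of vectors $v_k=(x_k,y_k)\in\C^2$. For $m\ge1$ we denote the sequence $(v_{mk})_{k\ge1}$ by $v^{[m]}$.

\begin{Def}
The sequence $v$ is {\it admissible} if $x_1y_1(y_1-x_1)\ne0$ and
\begin{equation}\label{eq:adm}
y_1\Pi(x)-x_1\Pi(y)=y_1-x_1 .
\end{equation}
\end{Def}

\begin{Lem}\label{lem:first}
Suppose that $\varepsilon\Pi(x)+(1-\varepsilon)\Pi(y)=1$ with $\varepsilon\ne0,1$, and that $v_1\ne0$. Then $v$ is admissible and $\varepsilon=y_1/(y_1-x_1)$.
\end{Lem}

\begin{proof}
The coefficient of $q$ gives $\varepsilon x_1+(1-\varepsilon)y_1=0$. So if one of $x_1$, $y_1$, $y_1-x_1$ vanishes, then $v_1=0$. Now solve for $\varepsilon$.
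\end{proof}

\begin{Lem}\label{lem:compare}
Let $n\ge2$ and let $v$ be admissible. Let $v'$ be a sequence with $v'_k=v_k$ for $k<n$ that satisfies \eqref{eq:adm} modulo $q^{n+2}$. Put $\delta_k=v_k-v'_k$.
\begin{itemize}
\item[(a)] $\delta_n\in\C v_1$.
\item[(b)] If $\delta_{n+1}=0$, then $\delta_n=0$.
\end{itemize}
\end{Lem}

\begin{proof}
Write $(\xi,\chi)=\sum_k\delta_k\Lambda_k$. Since $2n\ge n+2$, we have
$$(\xi,\chi)\equiv\frac{\delta_n}{n}q^n+\frac{\delta_{n+1}}{n+1}q^{n+1}\pmod{q^{n+2}}.$$
As $\Pi(x)=\Pi(x')e^{-\xi}$ and $\Pi(y)=\Pi(y')e^{-\chi}$, the difference of the two equations \eqref{eq:adm} yields
$$y_1(1-x_1q)\xi\equiv x_1(1-y_1q)\chi\pmod{q^{n+2}}.$$
The coefficient of $q^n$ shows that $\delta_n=cv_1$ for some $c$. If $\delta_{n+1}=0$, the coefficient of $q^{n+1}$ gives $c\,x_1y_1(y_1-x_1)=0$.
\end{proof}

\section{Weierstrass sequences}\label{sec:weier}

To $t=(t_1,\dots,t_4)\in(\C^*)^4$ we attach three multisets with $8$ elements each,
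$$M_1=\{t_1^{\pm1}t_2^{\pm1},\,t_3^{\pm1}t_4^{\pm1}\},\quad
M_2=\{t_1^{\pm1}t_3^{\pm1},\,t_2^{\pm1}t_4^{\pm1}\},\quad
M_3=\{t_1^{\pm1}t_4^{\pm1},\,t_2^{\pm1}t_3^{\pm1}\},$$
and their power sums $R_i^{(k)}=\sum_{\alpha\in M_i}\alpha^k$. We write $R_i$ for $R_i^{(1)}$. The {\it Weierstrass sequence} $v(t)$ is given by
$$x_k=R_1^{(k)}-R_3^{(k)},\qquad y_k=R_2^{(k)}-R_3^{(k)}.$$
Clearly $v(t)^{[m]}=v(t^m)$, and the multisets of $t^m$ are $M_i^m=\{\alpha^m:\alpha\in M_i\}$.

With $c_i=t_i+t_i^{-1}$ we have $R_1=c_1c_2+c_3c_4$, $R_2=c_1c_3+c_2c_4$ and $R_3=c_1c_4+c_2c_3$. Hence
\begin{equation}\label{eq:diff}
\begin{gathered}
R_2-R_3=(c_1-c_2)(c_3-c_4),\qquad R_1-R_3=(c_1-c_3)(c_2-c_4),\\
R_1-R_2=(c_1-c_4)(c_2-c_3).
\end{gathered}
\end{equation}
In particular, $R_1,R_2,R_3$ are distinct if and only if no $M_i$ contains $1$.

\begin{Lem}\label{lem:Wadm}
If $R_1,R_2,R_3$ are distinct, then $v(t)$ is admissible, and for $t_i=\e(z_i)$ we have
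$$\kappa(\tau;z_1,\dots,z_4)=\frac{y_1}{y_1-x_1}\,\Pi(x).$$
\end{Lem}

\begin{proof}
We have $-4\sin\pi(z_i+z_j)\sin\pi(z_i-z_j)=c_i-c_j$. So by \eqref{eq:diff} the three terms of \eqref{eq:W} are, up to a common factor, $y_1\Pi(x)$, $-x_1\Pi(y)$ and $x_1-y_1$.
\end{proof}

Besides $R_1,R_2,R_3$ we use the invariant
$$L=c_1c_2c_3c_4+c_1^2+c_2^2+c_3^2+c_4^2 .$$
Its value at $t^k$ is denoted by $L^{(k)}$. Let $s_1,s_2,s_3$ be the elementary symmetric functions of $R_1,R_2,R_3$.

\begin{Lem}\label{lem:invariants}
Let $\{i,j,k\}=\{1,2,3\}$.
\begin{itemize}
\item[(a)] The elementary symmetric functions of $M_i$ are $E_8=1$ and
\begin{gather*}
E_1=E_7=R_i,\qquad E_2=E_6=L-4,\\
E_3=E_5=R_jR_k-R_i,\qquad E_4=R_j^2+R_k^2-2L+6 .
\end{gather*}
\item[(b)] We have
\begin{align}
R_i^{(2)}&=R_i^2-2L+8,\label{eq:R2}\\
R_i^{(3)}&=(s_1+3)R_i^2+(9-3s_1-s_2-3L)R_i+s_3+3s_2 .\label{eq:R3}
\end{align}
\item[(c)] The map $t\mapsto(R_1,R_2,R_3,L)$ from $(\C^*)^4$ to $\C^4$ is surjective.
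\end{itemize}
\end{Lem}

\begin{proof}
(a) By symmetry we can take $i=1$. For $U=T+T^{-1}$ we get
\begin{align*}
T^{-4}\prod_{\alpha\in M_1}(T-\alpha)
&=(U^2-c_1c_2U+c_1^2+c_2^2-4)(U^2-c_3c_4U+c_3^2+c_4^2-4)\\
&=U^4-R_1U^3+(L-8)U^2-(R_2R_3-4R_1)U\\
&\qquad+R_2^2+R_3^2-4L+16 .
\end{align*}
Expanding in powers of $T$ gives the claim.

(b) Newton's identities give \eqref{eq:R2} and $R_i^{(3)}=R_i^3-3LR_i+9R_i+3R_jR_k$. Now insert $R_i^3=s_1R_i^2-s_2R_i+s_3$ and $R_jR_k=R_i^2-s_1R_i+s_2$.

(c) Consider the $t_i$ as variables. By (a) the elements $t_i^{\pm1}t_j^{\pm1}$ are integral over $\C[R_1,R_2,R_3,L]$. Hence so are $t_i^{\pm2}$ and $t_i^{\pm1}$. Thus the map is a finite morphism between irreducible varieties of dimension $4$.
\end{proof}

By part (b), every Weierstrass sequence satisfies
\begin{equation}\label{eq:v23}
\begin{gathered}
x_2=x_1(R_1+R_3),\qquad y_2=y_1(R_2+R_3),\\
v_3=(s_1+3)v_2+(9-3s_1-s_2-3L)v_1 .
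\end{gathered}
\end{equation}

\begin{Prop}\label{prop:match}
Let $v$ be admissible.
\begin{itemize}
\item[(a)] There is a $t$ such that $v$ and $v(t)$ have the same first three terms.
\item[(b)] For any such $t$, the $R_i$ are given by universal polynomials over $\Q$ in $x_1^{\pm1},y_1,x_2$. Likewise $L$ and the elementary symmetric functions of the $M_i$ are given by universal polynomials over $\Q$ in $x_1^{\pm1},y_1,x_2,x_3$.
\item[(c)] $\det(v_1,v_2)=x_1y_1(y_1-x_1)$. In particular, $v_1$ and $v_2$ are linearly independent.
\end{itemize}
\end{Prop}

\begin{proof}
The equations $R_1-R_3=x_1$, $R_2-R_3=y_1$ and $R_1+R_3=x_2/x_1$ determine the $R_i$. Then the first coordinate of the last equation in \eqref{eq:v23} determines $L$. With Lemma \ref{lem:invariants}(a) this proves (b).

By Lemma \ref{lem:invariants}(c) some $t$ has these invariants. The sequence $v'=v(t)$ is admissible, with $v'_1=v_1$, $x'_2=x_2$ and $x'_3=x_3$. By Lemma \ref{lem:compare}(a) the vector $v_2-v'_2$ is a multiple of $v_1$. Its first coordinate is $0$, so it vanishes. The same argument then gives $v_3=v'_3$. This proves (a), and (c) follows from \eqref{eq:v23}.
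\end{proof}

From now on, whenever an admissible sequence $v$ is given, we choose $t$ as in Proposition \ref{prop:match} and put
$$v'=v(t),\qquad\delta_k=v_k-v'_k .$$
So $\delta_1=\delta_2=\delta_3=0$.

\begin{Lem}\label{lem:multiple}
Let $v$ be admissible.
\begin{itemize}
\item[(a)] If $v^{[m]}$ is admissible, $j\ge2$ and $\delta_m=\delta_{2m}=\dots=\delta_{(j-1)m}=0$, then $\delta_{jm}\in\C v_m$.
\item[(b)] If $v^{[2]}$ is admissible, then $\delta_4=0$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) The sequence $v(t^m)$ has the same first term as $v^{[m]}$, so it is admissible by Lemma \ref{lem:Wadm}. Apply Lemma \ref{lem:compare}(a) to these two sequences.

(b) By (a), $\delta_4$ lies in $\C v_1\cap\C v_2=0$.
\end{proof}

\section{Theta quotients}\label{sec:theta}

In this section we prove Theorem \ref{thm:theta}. Since $\theta$ is odd, we can always assume that the linear forms in a theta quotient are distinct up to sign.

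\begin{Lem}\label{lem:sines}
If $l$ runs through non-zero linear forms that are distinct up to sign, the functions $\sin\pi l(z)$ are multiplicatively independent modulo constants.
\end{Lem}

\begin{proof}
In a non-trivial product of powers of these functions, choose a form $l$ of maximal norm. The function $\sin\pi l'(z)$ vanishes along the hyperplane $l(z)=1$ only if $l'$ is an integral multiple of $l$. So no other factor vanishes along it, and the product has a zero or a pole there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
Put $u=-\Theta_1/\Theta_3$ and $w=-\Theta_2/\Theta_3$. These are non-constant theta quotients with $u+w=1$. If $u=c\,\eta^n\prod\theta(l(z))^{m(l)}$, then $u=q^\rho\varepsilon(z)\Pi(x(z))$ with $\rho\in\Q$ and
$$\varepsilon(z)=c\prod_l(2i\sin\pi l(z))^{m(l)},\qquad
x_k(z)=n+\sum_lm(l)\big(1+\e(kl(z))+\e(-kl(z))\big).$$
We define $y_k(z)$ in the same way from $w$. By Lemma \ref{lem:sines}, a theta quotient of order $0$ in $q$ with constant leading coefficient is itself constant.

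Suppose that the $\Theta_i$ do not all have the same order in $q$. Then the two smallest orders are equal and the corresponding leading terms cancel. So the quotient of these two $\Theta_i$ is constant, which is excluded. Hence
$$\varepsilon(z)\Pi(x(z))+(1-\varepsilon(z))\Pi(y(z))=1,$$
and some $m(l)$ is non-zero. In particular $x_k(z)=x_1(kz)$ does not vanish identically. Moreover, for $k\ge3$ the functions $\varepsilon(kz)$ and $\varepsilon(2z)$ are different, as one sees from Lemma \ref{lem:sines} by looking at a form of maximal norm.

Let $\mathcal L$ be the additive group generated by the linear forms in $u$ and $w$. Avoiding countably many proper analytic subsets, we choose $z_0\in\C^r$ such that
\begin{itemize}
\item[(i)] $l\mapsto\e(l(z_0))$ is an isomorphism of $\mathcal L$ onto a subgroup $\Gamma$ of $\C^*$,
\item[(ii)] $x_k(z_0)\ne0$ for all $k\ge1$, and $\varepsilon(kz_0)\ne\varepsilon(2z_0)$ for all $k\ge3$.
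\end{itemize}
Put $v_k=(x_k(z_0),y_k(z_0))$. By (i) none of the sines vanishes at a point $mz_0$. So Lemma \ref{lem:first}, applied at $mz_0$, shows that every $v^{[m]}$ is admissible and that $\varepsilon(mz_0)=y_m/(y_m-x_m)$. Thus $v_2$ and $v_m$ are linearly independent for $m\ge3$.

We claim that $v=v'$. Otherwise let $n\ge4$ be minimal with $\delta_n\ne0$. If $n$ is even, Lemma \ref{lem:multiple}(a) gives $\delta_n\in\C v_1\cap\C v_2=0$. If $n=2m-1$ is odd, then $3\le m<n$, and the same lemma gives $\delta_{n+1}\in\C v_2\cap\C v_m=0$. Then $\delta_n=0$ by Lemma \ref{lem:compare}(b). This proves the claim.

It remains to recognize $t$. An element $\sum n_\alpha[\alpha]$ of the group ring $\Z[\C^*]$ is determined by its power sums $\sum n_\alpha\alpha^k$, $k\ge1$. Write $[M_i]=\sum_{\alpha\in M_i}[\alpha]$. Since $v=v'$, the element $X=[M_1]-[M_3]$ lies in $\Z[\Gamma]$, and it is not zero. Applying \eqref{eq:v23} to $t^k$ we get $x_{2k}=x_k(R_1^{(k)}+R_3^{(k)})$ for all $k$. Therefore
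$$X\cdot([M_1]+[M_3])\in\Z[\Gamma].$$
Now $\Z[\Gamma]$ is an integral domain, and $\Z[\C^*]$ is a direct sum of free $\Z[\Gamma]$-modules of rank one, indexed by the cosets of $\Gamma$. So $[M_1]+[M_3]\in\Z[\Gamma]$, that is, $M_1$ and $M_3$ are contained in $\Gamma$. Using $y$ instead of $x$ we get the same for $M_2$.

In particular $t_i^2\in\Gamma$. Let $2l_i$ be the corresponding element of $\mathcal L$. Then $t_it_j^{\pm1}$ corresponds to $l_i\pm l_j$, and this form is non-zero because no $M_i$ contains $1$. By (i), the equality $v=v(t)$ now shows that for all $z$ the sequence $(x_k(z),y_k(z))_k$ is the Weierstrass sequence of $(\e(l_1(z)),\dots,\e(l_4(z)))$. Lemmas \ref{lem:first} and \ref{lem:Wadm} give $u=\kappa(\tau;l_1(z),\dots,l_4(z))$, which is the assertion.
\end{proof}

\section{Modular units}\label{sec:units}

In this section $N$ is prime to $6$ and $\zeta=\e(1/N)$. For $m$ prime to $N$ let $\sigma_m$ be an automorphism of $\overline\Q$ with $\sigma_m\zeta=\zeta^m$. We write $\sigma$ for $\sigma_2$.

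A {\it balanced product of level $N$} is a function $c\prod_{0<a<N/2}\theta(a/N)^{m_a}$ with $c\in\C^*$, $m_a\in\Z$ and $\sum m_a=0$. If we extend $m$ to an even function on $\Z/N\Z$ with $m_0=0$, such a product is a non-zero constant times $\Pi(x)$, where
$$x_k=\sum_{a\bmod N}m_a\zeta^{ak}.$$
By Proposition \ref{prop:streng}, a modular unit without zero or pole at $i\infty$ is a balanced product. So for Theorem \ref{thm:level} we have to consider non-constant balanced products
$$u=\varepsilon\Pi(x),\qquad1-u=(1-\varepsilon)\Pi(y)$$
of level $N$. The coordinates of $v_k=(x_k,y_k)$ are totally real integers of $\Q(\zeta)$, and
\begin{equation}\label{eq:galois}
v_{mk}=\sigma_mv_k\qquad\text{if }\gcd(m,N)=1 .
\end{equation}
In particular, $v_k$ is conjugate to $v_{\gcd(k,N)}$.

\subsection{Lowering the level}

\begin{Lem}\label{lem:lower}
Let $d$ be minimal with $v_d\ne0$. Then $d$ divides $N$, and $u(\tau)=u_0(d\tau)$, where $u_0$ and $1-u_0$ are balanced products of level $N/d$ whose sequence has non-zero first term.
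\end{Lem}

\begin{proof}
We have $d\mid N$ by \eqref{eq:galois}. Suppose that $v_n\ne0$ for some $n$ not divisible by $d$, and take $n$ minimal. Then $n>d$, and again $n\mid N$. So $n+d$ is even.

Write $(\xi,\chi)=\sum_kv_k\Lambda_k$, so that
\begin{equation}\label{eq:exp}
\varepsilon e^{-\xi}+(1-\varepsilon)e^{-\chi}=1 .
\end{equation}
Every exponent that occurs in $(\xi,\chi)$ is a multiple of $d$ or at least $n$. The coefficients of $q^d$ and $q^n$ are $v_d/d$ and $v_n/n$. Comparing these coefficients in \eqref{eq:exp}, we see that $v_d$ and $v_n$ both lie on the line $\varepsilon x+(1-\varepsilon)y=0$. So $x_dy_d\ne0$ and $v_n=cv_d$ with $c\ne0$. The non-linear terms of \eqref{eq:exp} contribute
$$\frac{\varepsilon x_dx_n+(1-\varepsilon)y_dy_n}{dn}=-\frac{c\,x_dy_d}{dn}\ne0$$
to the coefficient of $q^{n+d}$. Hence $v_k\ne0$ for some divisor $k$ of $n+d$, and by \eqref{eq:galois} we can take $k$ odd. But then $d\nmid k$ and $k\le(n+d)/2<n$, a contradiction.

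Thus $v_k=0$ unless $d\mid k$. By Fourier inversion the exponents $m_a$ of $u$ and of $1-u$ depend only on $a$ modulo $N/d$. So $(v_{dk}/d)_k$ is the sequence of a pair of balanced products of level $N/d$. As $\Lambda_{dk}(q)=\Lambda_k(q^d)/d$, the lemma follows.
\end{proof}

For the rest of the section we may therefore assume that $v_1\ne0$. Then $v$ is admissible, and by \eqref{eq:galois} so is $v^{[m]}$ for every $m$ prime to $N$. Lemma \ref{lem:multiple}(b) gives $\delta_4=0$. We have to show that $u$ is a cross-ratio of level $N$.

\subsection{Roots of unity}

Everything depends on the sixth term.

\begin{Lem}\label{lem:six}
If $\delta_6=0$, then $u$ is a cross-ratio of level $N$.
\end{Lem}

\begin{proof}
The first three terms of $v(t^2)$ are $\sigma v_1,\sigma v_2,\sigma v_3$. So by Proposition \ref{prop:match}(b) the elements of $M_i$ are algebraic and
$$M_i^2=\sigma M_i\qquad(i=1,2,3).$$
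Thus $\alpha\mapsto\sigma^{-1}(\alpha^2)$ permutes the set underlying $M_i$. It follows that for a suitable $j\ge1$ we have $\alpha^{2^j}=\sigma^j\alpha=\alpha$ for all $\alpha\in M_i$. Hence the three multisets generate a cyclic group $\Gamma$ of odd order.

It also follows that $v'_{2k}=\sigma v'_k$, and so $\delta_{2k}=\sigma\delta_k$ for all $k$. If $n$ were minimal with $\delta_n\ne0$, then $n$ would be odd and $\delta_{n+1}=\sigma\delta_{(n+1)/2}=0$. This contradicts Lemma \ref{lem:compare}(b). Therefore $v=v(t)$.

Next we show that the order $g$ of $\Gamma$ divides $N$. For $m$ prime to $N$ we now have $v(t^m)=\sigma_mv$, hence $M_i^m=\sigma_mM_i$ and $\Gamma^m=\Gamma$. So every prime factor of $g$ divides $N$. Suppose that a prime $\ell$ divides $g$ to the exact power $\ell^k$, and that $\ell^k\nmid N$. Then $\ell\ge5$ and $k\ge2$. Some $M_i$ contains an element $\alpha$ whose order is divisible by $\ell^k$. Since $\gcd(g,N)$ divides $g/\ell$, for every $j$ there is a positive integer $m$ with
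$$m\equiv1+jg/\ell\pmod g,\qquad m\equiv1\pmod N .$$
Then $v(t^m)=v$, so $M_i^m=M_i$. Thus $M_i$ contains the coset $\alpha\mu_\ell$ of the group $\mu_\ell$ of $\ell$-th roots of unity. It also contains $\alpha^{-1}\mu_\ell$, which is a different coset. This is impossible because $2\ell>8$.

So all $t_it_j^{\pm1}$ are $N$-th roots of unity, and hence so are the $t_i^2$. After replacing $t$ by $-t$ if necessary, we have $t_i=\zeta^{a_i}$ for all $i$. Here $a_i\not\equiv\pm a_j\pmod N$ because no $M_i$ contains $1$. By Lemmas \ref{lem:first} and \ref{lem:Wadm} we get $u=\kappa(\tau;a_1/N,\dots,a_4/N)$.
\end{proof}

By Lemma \ref{lem:multiple}(a) we have $\delta_6\in\C v_2\cap\C v_3$. So we are done unless $v_2$ and $v_3$ are proportional. This does happen, for example for $\kappa(\tau;1/13,5/13,2/13,3/13)$.

\begin{Lem}\label{lem:equal}
If $v_2$ and $v_3$ are proportional, then $v_3=v_2$ and $v_9=v_6=v_4$.
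\end{Lem}

\begin{proof}
Let $v_3=\lambda v_2$. Then $\lambda$ is a non-zero real element of $\Q(\zeta)$, and $v_6=\sigma(\lambda)v_4$. Proposition \ref{prop:match}(c), applied to $v^{[2]}$ and $v^{[3]}$, gives $\det(v_3,v_6)=\lambda^3\det(v_2,v_4)\ne0$. Hence $\sigma\lambda=\lambda^2$. So $\lambda$ is a real root of unity of odd order, that is, $\lambda=1$. The remaining equalities follow by applying $\sigma_2$ and $\sigma_3$.
\end{proof}

\subsection{The case $v_3=v_2$}

In this case we compare $v$ and $v'$ up to the ninth term. By \eqref{eq:v23} we have $s_1=-2$ and $s_2+3L=15$. We define $b,\gamma\in\Q(\zeta)$ by
$$s_2=3b,\qquad s_3=\gamma-7b-2 .$$
Then $L=5-b$, and \eqref{eq:R2} and \eqref{eq:R3} become
\begin{equation}\label{eq:S}
S_i:=R_i^{(2)}=R_i^2+2b-2,\qquad R_i^{(3)}=S_i+\gamma .
\end{equation}
The sequence $v(t^2)$ begins with $\sigma v_1,\sigma v_2$. So $S_i=\sigma R_i$ by Proposition \ref{prop:match}(b).

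For a triple $F=(F_1,F_2,F_3)$ we put $\langle F\rangle=(F_1-F_3,F_2-F_3)$. Triples are multiplied componentwise, and constant triples are sent to $0$. With this notation $v'_k=\langle R^{(k)}\rangle$, and \eqref{eq:R2} gives $v'_{2k}=\langle(R^{(k)})^2\rangle$. Let $\beta:\C^2\to\C$ be the linear form with $\beta(v_1)=0$ and $\beta(v_2)=1$.

\begin{Lem}\label{lem:terms}
If $v_3=v_2$, then $\beta(v_4)=b$, $\beta(v'_5)=\gamma$ and
$$\delta_6=-2\gamma v_2,\qquad\delta_8=-\tfrac83\gamma v_4,\qquad
\delta_9=-3\gamma v_4-\tfrac32(\gamma^2-2\gamma+\sigma\gamma)v_2 .$$
\end{Lem}

\begin{proof}
From $R^3=-2R^2-3bR+s_3$ we get
$$\langle R^3\rangle=-2v_2-3bv_1,\qquad\langle R^4\rangle=(4-3b)v_2+(\gamma-b-2)v_1 .$$
So $v_4=\langle S^2\rangle=bv_2+(\gamma-b-2)v_1$. In other words, $R^{(4)}$ differs from $bR^2+(\gamma-b-2)R$ by a constant triple. Newton's identity reads
$$R^{(5)}=E_1R^{(4)}-E_2R^{(3)}+E_3R^{(2)}-E_4R+5E_5 .$$
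By Lemma \ref{lem:invariants}(a) we have $E_1=R$, $E_2=1-b$ and $E_3=E_5=R^2+R+3b$, and $E_4+R^2$ is constant. Applying $\beta\langle\,\cdot\,\rangle$ term by term gives
$$\beta(v'_5)=(\gamma-3b-2)+(b-1)+2b-2+5=\gamma .$$

Next, $v'_6=\langle(S+\gamma)^2\rangle=v_4+2\gamma v_2$. As $v_6=v_4$, this gives $\delta_6$.

On the other hand, \eqref{eq:v23} for $t^2$ says that $v'_6=v_4+3(\sigma L-L^{(2)})v_2$. Hence $L^{(2)}=\sigma L-\frac23\gamma$, and \eqref{eq:R2} for $t^2$ gives $R^{(4)}=\sigma^2R+\frac43\gamma$. Therefore
$$v'_8=\langle(R^{(4)})^2\rangle=\sigma^2v_2+\tfrac83\gamma\,\sigma^2v_1=v_8+\tfrac83\gamma v_4 .$$

Finally we compute $R^{(6)}$ in two ways, from \eqref{eq:R3} for $t^2$ and from \eqref{eq:R2} for $t^3$:
$$S^2+2\gamma S+\sigma\gamma+2\sigma b-2=R^{(6)}=(S+\gamma)^2-2L^{(3)}+8 .$$
Thus $2L^{(3)}=\gamma^2+10-\sigma\gamma-2\sigma b$. The first two elementary symmetric functions of the $R_i^{(3)}$ are $3\gamma-2$ and $3\sigma b-4\gamma+3\gamma^2$. So \eqref{eq:v23} for $t^3$ gives
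\begin{align*}
v'_9&=(3\gamma+1)v'_6+\big(-5\gamma-\tfrac92\gamma^2+\tfrac32\sigma\gamma\big)v_2\\
&=(3\gamma+1)v_4+\tfrac32(\gamma^2-2\gamma+\sigma\gamma)v_2 .
\end{align*}
As $v_9=v_4$, the proof is complete.
\end{proof}

\begin{Lem}\label{lem:B}
If $v_3=v_2$, then $B=b+2$ satisfies
$$\gamma=3(B-1)(B^2-B-1),\qquad\sigma B=4B^3-9B^2+6 .$$
\end{Lem}

\begin{proof}
Let $\Delta=\sum_k\delta_k\Lambda_k$. It is congruent to $\sum_{k=5}^9\delta_kq^k/k$ modulo $q^{10}$. Let $A=q\frac{d}{dq}\sum_kv'_k\Lambda_k$, so that
$$A=v_1q+(2v_1+v_2)q^2+(3v_1+v_2)q^3+(4v_1+2v_2+v_4)q^4+(5v_1+v'_5)q^5+\cdots .$$
Consider the linear form $(\xi,\chi)\mapsto y_1\Pi(x')\xi-x_1\Pi(y')\chi$ on $\C[[q]]^2$. Differentiating \eqref{eq:adm} for $v'$, we see that it kills $A$. Subtracting \eqref{eq:adm} for $v$ and $v'$, we see that it kills $\Delta$ modulo $q^{10}$. Hence
$$\Delta\equiv\varphi A\pmod{q^{10}},$$
where $\varphi=\varphi_4q^4+\varphi_5q^5+\cdots$ is the quotient of the first coordinates of $\Delta$ and $A$.

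Now we insert the values from Lemma \ref{lem:terms}. The coefficient of $q^6$ gives $\varphi_4=-\gamma/3$ and $\varphi_5=2\gamma/3$. In the coefficient of $q^8$ the terms with $v_4$ cancel, and we get $\varphi_6=0$ and $\varphi_7=-2\gamma/3$. Applying $\beta$ to the coefficient of $q^9$ we obtain
$$\tfrac19\big(-3\gamma b-\tfrac32(\gamma^2-2\gamma+\sigma\gamma)\big)
=\varphi_4\gamma+\varphi_5(2+b)+\varphi_6+\varphi_7=\tfrac13(-\gamma^2+2\gamma+2\gamma b),$$
that is,
\begin{equation}\label{eq:nine}
\sigma\gamma=\gamma^2-6B\gamma+10\gamma .
\end{equation}

We get a second expression for $\sigma\gamma$ from $\sigma R_i=R_i^2-\nu$, where $\nu=2-2b$. Namely,
\begin{align*}
3\sigma b=\sigma s_2&=s_2^2-2s_1s_3-2\nu(s_1^2-2s_2)+3\nu^2=-3B^2+4\gamma,\\
\sigma s_3&=(2\nu-s_3)^2-\nu(\nu+s_2)^2=2B^3+3B^2-6B\gamma+\gamma^2 .
\end{align*}
Hence
$$\sigma\gamma=\sigma s_3+7\sigma b+2=\gamma^2-6B\gamma+\tfrac{28}3\gamma+2B^3-4B^2+2 .$$
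Comparison with \eqref{eq:nine} gives $\gamma=3(B^3-2B^2+1)$, which is the first formula. The second one follows from $\sigma B=2-B^2+\frac43\gamma$.
\end{proof}

\begin{Lem}\label{lem:gamma}
If $v_3=v_2$, then $\gamma=0$, and hence $\delta_6=0$.
\end{Lem}

\begin{proof}
Put $h(X)=4X^3-9X^2+6$. The differences $R_i-R_j$ are totally real algebraic integers and $s_1=-2$. So $B$ is totally real and integral away from $3$. It is a periodic point of $h$, so it is also integral away from $2$. Thus $B$ is an algebraic integer.

The set of conjugates of $B$ is stable under $h$, and
$$h(X)-X=(X-1)(X-2)(4X+3).$$
Looking at the largest and the smallest conjugate, we see that all of them lie in $[-3/4,2]$. By Kronecker's theorem, $B$ is conjugate to $2\cos(2\pi/n)$ for some $n$. The smallest conjugate is then $-2\cos(\pi/n)$, $-2\cos(2\pi/n)$ or $-2\cos(4\pi/n)$, according as $n$ is odd, divisible by $4$, or twice an odd number. This leaves $n=1,4,6,10$. For $n=4$ we would have $B=0$ and $h(B)=6$, which is impossible. For $n=6$ and $n=10$ we have $B=1$ and $B^2-B-1=0$ respectively, so $\gamma=0$.

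It remains to exclude $B=2$. In this case $b=0$ and $\gamma=3$, and the $R_i$ are the roots of $X^3+2X^2-1=(X+1)(X^2+X-1)$. Replacing $u$ by a companion permutes the $R_i$. So we may assume that
$$R_1=\omega+\omega^{-1},\qquad R_2=\omega^2+\omega^{-2},\qquad R_3=-1$$
for a primitive fifth root of unity $\omega$. By \eqref{eq:S}, $\sigma$ interchanges $R_1$ and $R_2$. Hence the sequence
$$v''_k=(1+\omega^k+\omega^{-k},\ 1+\omega^{2k}+\omega^{-2k})$$
satisfies $v''_1=v_1$ and $v''_{2k}=\sigma v''_k$. Together with Lemma \ref{lem:equal} this gives $v''_k=v_k$ for $k=1,2,3,4,6,8,9$. By the Jacobi triple product identity,
$$\Pi(x'')=\sum_{j\ge0}(-1)^j(\omega^{-j}+\dots+\omega^j)\,q^{j(j+1)/2}\equiv1-x_1(q-q^6)-q^{10}\pmod{q^{11}},$$
and likewise for $y''$. Therefore
\begin{equation}\label{eq:ten}
y_1\Pi(x'')-x_1\Pi(y'')\equiv(y_1-x_1)(1-q^{10})\pmod{q^{11}}.
\end{equation}
So we can apply Lemma \ref{lem:compare}(b) to $v$ and $v''$, first with $n=5$ and then with $n=7$. We get $v''_5=v_5$ and $v''_7=v_7$, and then also $v''_{10}=\sigma v_5=v_{10}$. Thus $v$ and $v''$ have the same first ten terms, and \eqref{eq:ten} contradicts \eqref{eq:adm}.
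\end{proof}

So $\delta_6=0$ in all cases, and Theorem \ref{thm:level} follows from Lemmas \ref{lem:lower} and \ref{lem:six}.

\section{Prime level}\label{sec:prime}

Now let $N=p\ge5$ be a prime.

\begin{Lem}\label{lem:cusp}
An exceptional unit on $Y_1(p)$ does not take the value $0$, $1$ or $\infty$ at the cusp $i\infty$.
\end{Lem}

\begin{proof}
Otherwise one of its companions $w$ takes the value $1$ there. Write $w$ as in Proposition \ref{prop:streng}. Then $\sum m_a=0$ and
$$\prod_{1<a<p/2}\left(\frac{\sin(\pi a/p)}{\sin(\pi/p)}\right)^{m_a}=|c|^{-1}\in\Q .$$
The quotients of sines are multiplicatively independent units of $\Z[\zeta]$ by \cite[Lemma 8.1 and Theorem 8.2]{Wa}. So $|c|=1$ and all $m_a$ vanish. But $w$ is not constant.
\end{proof}

There is no cross-ratio of level $1$. So Theorem \ref{thm:level} and Lemma \ref{lem:cusp} show that every exceptional unit on $Y_1(p)$ is a cross-ratio of level $p$. The following count completes the proof of Theorem \ref{thm:prime}.

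\begin{Lem}
There are exactly $(p^2-1)(p^2-25)/192$ different cross-ratios of level $p$.
\end{Lem}

\begin{proof}
Let $\mathcal T$ be the set of triples $(M_1,M_2,M_3)$ attached to the elements $t\in\mu_p^4$. It is stable under permutations of the three multisets. By Lemma \ref{lem:Wadm} and Proposition \ref{prop:match}(b), the cross-ratios correspond bijectively to the triples in which no $M_i$ contains $1$.

Since $p$ is odd, $(\alpha_1,\dots,\alpha_4)=(t_1t_2,\,t_1/t_2,\,t_3t_4,\,t_3/t_4)$ runs through $\mu_p^4$ together with $t$. We have $M_1=\{\alpha_j^{\pm1}\}$. The multiset $M_2$ (resp. $M_3$) consists of the square roots in $\mu_p$ of the products $\prod\alpha_j^{\pm1}$ with an even (resp. odd) number of negative exponents. So $M_1$ determines the unordered pair $\{M_2,M_3\}$. If $1\in M_1$, then $M_2=M_3$, and the converse holds by \eqref{eq:diff}.

Put $n=(p-1)/2$. There are $\binom{n+4}4$ possibilities for $M_1$, and $\binom{n+3}3$ of them contain $1$. Hence
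$$|\mathcal T|=2\binom{n+4}4-\binom{n+3}3,$$
and for each $i$ exactly $\binom{n+3}3$ triples have $1\in M_i$.

If two of the $M_i$ contain $1$, then all three are equal. Such triples correspond to the $(\alpha_1,\alpha_2,\alpha_3)\in\mu_p^3$ with $\alpha_1\alpha_2\alpha_3=1$, up to permutation and simultaneous inversion. By Burnside's lemma their number is $(p^2+6p+5)/12$. Inclusion and exclusion now gives
$$2\binom{n+4}4-4\binom{n+3}3+\frac{(p+1)(p+5)}6=\frac{(p^2-1)(p^2-25)}{192}$$
triples in which no $M_i$ contains $1$.
\end{proof}

\end{document}
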